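\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hmu}{\widehat{\mu}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short classification of the stationary measures of two variants of the voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

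\begin{document}
\maketitle

\begin{abstract}
Astoquillca determined the extremal stationary measures of the voter model with stirring and of the finite-range voter model on dynamical percolation. We give a short, self-contained proof of both results. On dynamical percolation, we apply duality at the first integer time at which the ancestral lines carry no information about the environment. The correlation function of a stationary measure is then harmonic for a Markov chain on finite sets of sites, in which no edges appear. One step of this chain is close to one step of an ordinary random walk, and this single estimate yields consensus in dimensions one and two, and the classification and spatial ergodicity in higher dimensions.
\end{abstract}

\section{Introduction}

In the voter model on a graph $G=(V,E)$, every vertex holds an opinion in $\{0,1\}$ and, at rate~1, replaces it by the opinion of a uniformly chosen neighbor \cite{CS,HL}. Let $\pi^{\mathrm{site}}_\alpha$ be the product measure of density $\alpha$ on $\{0,1\}^V$. On $\Z^d$, the process started from $\pi^{\mathrm{site}}_\alpha$ converges to a stationary measure. For $d\ge3$ these limits are exactly the extremal stationary measures, while for $d\le2$ only the two consensus measures are extremal \cite[Chapter~V]{Lig}. Astoquillca \cite{Ast} extended this dichotomy to two variants of the model. Our purpose is to give a simpler proof of both theorems.

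The first variant is the \emph{voter model with stirring} on a connected $D$-regular graph, $D\ge2$. In addition to the voter dynamics, the two endpoints of each edge swap their opinions at rate $\vv/D$. Hypotheses on random walks are understood to hold for all starting points.

\begin{theorem}\label{thm:stir}
Let $\vv\in(0,\infty)$. For each $\alpha\in[0,1]$, the voter model with stirring started from $\pi^{\mathrm{site}}_\alpha$ converges weakly to a stationary measure $\mu^{\mathrm{stir}}_\alpha$, and these measures are distinct.
\begin{enumerate}
\item If two independent continuous-time simple random walks on $G$ meet almost surely, the extremal stationary measures are the consensus measures $\mu^{\mathrm{stir}}_0$ and $\mu^{\mathrm{stir}}_1$.
\item If two such walks almost surely meet finitely often, and each has a trivial tail $\sigma$-algebra, the extremal stationary measures are the $\mu^{\mathrm{stir}}_\alpha$, $\alpha\in[0,1]$.
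\end{enumerate}
\end{theorem}

The second variant lives on \emph{dynamical percolation} \cite{HPS}. Each edge of $\Z^d$ is refreshed at rate $\vv$, upon which it becomes open with probability $p$ and closed otherwise. The product measure $\pi^{\mathrm{edge}}_p$ is stationary for this environment. Let $B(x,R)$ be the $\ell^1$-ball with center $x$ and radius $R$. At rate~1, each site $x$ picks $y$ uniformly in $B(x,R)\setminus\{x\}$, and copies $y$ if an open path inside $B(x,R)$ joins $x$ to $y$. The state of the process is the pair $(\eta_t,\zeta_t)$ of opinions and edges.

\begin{theorem}\label{thm:dyn}
Let $d,R\in\N$, $\vv\in(0,\infty)$ and $p\in(0,1]$. For each $\alpha\in[0,1]$, the voter model on dynamical percolation started from $\pi^{\mathrm{site}}_\alpha\otimes\pi^{\mathrm{edge}}_p$ converges weakly to a stationary measure $\mu^{\mathrm{dyn}}_\alpha$, and these measures are distinct.
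\begin{enumerate}
\item If $d\le2$, the extremal stationary measures are $\mu^{\mathrm{dyn}}_0$ and $\mu^{\mathrm{dyn}}_1$, the products of the consensus measures with $\pi^{\mathrm{edge}}_p$.
\item If $d\ge3$, the extremal stationary measures are the $\mu^{\mathrm{dyn}}_\alpha$, $\alpha\in[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:erg}
Let $\mu_\alpha$ be $\mu^{\mathrm{stir}}_\alpha$ or $\mu^{\mathrm{dyn}}_\alpha$ on $\Z^d$. If $d\ge3$, every $\mu_\alpha$ is mixing, and hence ergodic, under translations. If $d\le2$, then $\mu_\alpha=\alpha\mu_1+(1-\alpha)\mu_0$, which is ergodic if and only if $\alpha\in\{0,1\}$.
\end{proposition}

\begin{remark}
These statements differ from those in the arXiv version of \cite{Ast} only where the latter are false as printed. Ergodicity is asserted there also for $d\le2$ and $0<\alpha<1$, which Proposition~\ref{prop:erg} rules out. The value $p=0$ is also allowed there. In that case $\nu\otimes\pi^{\mathrm{edge}}_0$ is stationary for every law $\nu$ of the opinions, so the classification fails. The other assertions are trivial for $p=0$, since $\mu^{\mathrm{dyn}}_\alpha=\pi^{\mathrm{site}}_\alpha\otimes\pi^{\mathrm{edge}}_0$.
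\end{remark}

\subsection{Related work}

The proof of Theorem~\ref{thm:dyn} in \cite{Ast} uses a dual process that records which edges are known to be open or closed, together with a weighted duality function. It requires collision estimates that are uniform in the initial environment, a local limit theorem, a transfer of martingale convergence between shared and separate environments, and a further coupling for ergodicity. None of these is needed here. The reason is Lemma~\ref{lem:skeleton}: duality at a joint regeneration time removes the environment from the problem at the outset.

For $d\le2$, \cite{Ast} appeals to a modification of the collision theorem of Halberstam and Hutchcroft \cite{HH}. That theorem concerns symmetric nearest-neighbor rates and covers $R=1$. For $R\ge2$ the rates need not be symmetric. We treat all $R$ directly and do not use \cite{HH}.

Several ingredients are borrowed. Comparing the dual with independent walks and then identifying a mixing measure is the classical scheme of \cite{HL} and \cite[Chapters~V and VIII]{Lig}. It is also followed in \cite{Ast} and, for the broadcast voter model, in \cite{AGS}; Sections~\ref{sec:background} and~\ref{sec:stir} are a condensed form of it. Regeneration times for dynamical percolation come from Peres, Stauffer and Steif \cite{PSS}, and are used in \cite{Ast} to estimate collisions and to identify a limit. Comparing shared and independent environments over one joint regeneration block is an idea from \cite{RS,BCDG}. Lyapunov functions were used to prove coalescence in \cite{GRS}; see also \cite{GS}. The two short arguments by which a random walk forgets its starting point are standard \cite{Lin}.

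\subsection{Organization}

Section~\ref{sec:background} constructs the measures $\mu_\alpha$ and proves a criterion that serves both models. We verify it for stirring in Section~\ref{sec:stir} and for dynamical percolation in Section~\ref{sec:dyn}; these two sections are independent of each other. Section~\ref{sec:erg} proves Proposition~\ref{prop:erg}.

\section{Background on ancestral lines}\label{sec:background}

The letters $A,B$ denote finite sets of sites, and $F$ a finite set of edges. We write $\|\kappa-\kappa'\|=\sup_S|\kappa(S)-\kappa'(S)|$ for the total variation distance. Positive constants $c,C$ may depend on the parameters of the model and on the number of walkers, but not on their positions. This section applies to both models; for stirring, ignore $\zeta$ and $F$.

\subsection{Duality and stationary measures}

Both models are Feller processes with a standard graphical construction \cite{Swa} from a family $\omega$ of independent Poisson processes on $\R$, specified in Sections~\ref{sec:stir} and~\ref{sec:dyn}. The environment $(\zeta_s)_{s\in\R}$ is stationary and is a function of $\omega$. Tracing back the opinion held by $x$ at time~0 gives the \emph{ancestral line} $(Y^x_t)_{t\ge0}$. It is a function of $\omega$, and
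\begin{equation}\label{eq:dual}
\eta_0(x)=\eta_{-t}(Y^x_t).
\end{equation}
Lines that meet stay together. Put
\[
A_t=\{Y^x_t:x\in A\},\qquad N(A)=\lim_{t\to\infty}|A_t|,\qquad g(A)=\Prob\big(N(A)<|A|\big).
\]
Thus $g(A)$ is the probability that some two lines from $A$ coalesce, and it is increasing in $A$.

Give $\eta_{-t}$ the law $\pi^{\mathrm{site}}_\alpha$, independently of $\omega$. By \eqref{eq:dual}, the probability that $\eta_0\equiv1$ on $A$ and $\zeta_0\equiv1$ on $F$ is $\E[\alpha^{|A_t|};\zeta_0\equiv1\text{ on }F]$. Hence the process converges weakly, as $t\to\infty$, to the measure $\mu_\alpha$ given by
\begin{equation}\label{eq:mualpha}
\mu_\alpha(\eta\equiv1\text{ on }A,\ \zeta\equiv1\text{ on }F)=\E\big[\alpha^{N(A)};\ \zeta_0\equiv1\text{ on }F\big].
\end{equation}
As a limit of a Feller process, $\mu_\alpha$ is stationary \cite[Proposition~I.1.8]{Lig}. Its density of ones is $\alpha$, so these measures are distinct. This proves the opening assertions of both theorems.

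For an arbitrary stationary measure $\mu$, write
\[
\hmu(A)=\mu(\eta\equiv1\text{ on }A).
\]
Kolmogorov's extension theorem provides a \emph{stationary version} of the process. It is driven by $\omega$ and has law $\mu$ at all real times, and each $\eta_s$ is independent of the part of $\omega$ after time $s$.

\subsection{A criterion for the classification}

\begin{definition}
A transition kernel $P$ on finite sets of sites is a \emph{skeleton} if:
\begin{itemize}
\item[(S1)] for each $A$ there are random integer times $0=\tau_0<\tau_1<\cdots$ such that $Z_n=A_{\tau_n}$ is a Markov chain with kernel $P$;
\item[(S2)] every stationary measure $\mu$ satisfies $P\hmu=\hmu$, and is the only stationary measure with this function $\hmu$.
\end{itemize}
\end{definition}

By (S1), $g(B)$ is the probability that the chain started from $B$ ever decreases in size. The Markov property therefore gives
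\begin{equation}\label{eq:gzero}
\E[g(Z_n)]=\Prob\big(|Z_n|>N(A)\big)\xrightarrow{n\to\infty}0.
\end{equation}

\begin{proposition}\label{prop:crit}
Let $P$ be a skeleton.
\begin{itemize}
\item[\textup{(A)}] If $\inf_{|A|=2}g(A)>0$, every stationary measure is a mixture of $\mu_0$ and $\mu_1$. In particular, these two are the only extremal ones.
\item[\textup{(B)}] Suppose that, for every $k\ge1$, we have $\inf_{|A|=k}g(A)=0$ and
\begin{equation}\label{eq:forget}
\lim_{n\to\infty}\|P^n(A,\cdot)-P^n(B,\cdot)\|\longrightarrow0\quad\text{as }g(A),g(B)\to0\text{ with }|A|=|B|=k.
\end{equation}
Then the extremal stationary measures are the $\mu_\alpha$, $\alpha\in[0,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu$ be stationary.

(A) By \eqref{eq:gzero}, any two lines coalesce almost surely. By \eqref{eq:dual}, the configuration $\eta_0$ of the stationary version is then almost surely constant. So $\hmu$ takes a single value $\alpha$ on nonempty sets, and (S2) gives $\mu=\alpha\mu_1+(1-\alpha)\mu_0$.

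(B) Since $P\hmu=\hmu$, we have $|\hmu(A)-\hmu(B)|\le\|P^n(A,\cdot)-P^n(B,\cdot)\|$ for all $n$. By \eqref{eq:forget}, there are numbers $c_k$, with $c_0=1$, such that
\begin{equation}\label{eq:ck}
\hmu(A)\to c_k\quad\text{as }g(A)\to0\text{ with }|A|=k.
\end{equation}
Take disjoint sets $A,B$ of sizes $k,j$ with $g(A\cup B)\to0$. As $g$ is increasing, inclusion-exclusion yields
\[
\sum_{i=0}^j(-1)^i\binom ji c_{k+i}=\lim\mu(\eta\equiv1\text{ on }A,\ \eta\equiv0\text{ on }B)\ge0.
\]
Hausdorff's moment theorem \cite[Section~VII.3]{Fel} says that a sequence with $c_0=1$ satisfying these inequalities for all $j,k\ge0$ is of the form $c_k=\int\alpha^k\,\gamma(\mathrm d\alpha)$, for a unique probability measure $\gamma$ on $[0,1]$.

Now start the chain from any $A$. By \eqref{eq:gzero} and \eqref{eq:ck}, $\hmu(Z_n)-c_{|Z_n|}\to0$ in probability. Therefore
\[
\hmu(A)=\lim_{n\to\infty}\E[\hmu(Z_n)]=\E[c_{N(A)}]=\int\hmu_\alpha(A)\,\gamma(\mathrm d\alpha),
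\]
and (S2) gives $\mu=\int\mu_\alpha\,\gamma(\mathrm d\alpha)$.

Conversely, every such mixture is stationary. Since $|\hmu_\alpha(A)-\alpha^{|A|}|\le g(A)$, its limits \eqref{eq:ck} are the moments of $\gamma$, so it determines $\gamma$. Thus $\gamma\mapsto\int\mu_\alpha\,\gamma(\mathrm d\alpha)$ is an affine bijection onto the set of stationary measures, and the extremal ones are the images of the point masses.
\end{proof}

\section{The voter model with stirring}\label{sec:stir}

\subsection{Duality}

The family $\omega$ contains a process of rate $1/D$ for each ordered pair $(x,y)$ of neighbors, at whose points $x$ copies $y$. It also contains a process of rate $\vv/D$ for each edge $\{x,y\}$, at whose points $x$ and $y$ swap. A line at $x$ jumps to $y$ at points of either kind. The lines up to time $t$ depend only on $\omega$ in $[-t,0]$. So $(A_t)$ is a Markov chain, and \eqref{eq:dual} gives $\hmu(A)=\E[\hmu(A_1)]$ for stationary $\mu$. Since $\hmu$ determines $\mu$, the times $\tau_n=n$ define a skeleton $P$.

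Let $A=\{x_1,\dots,x_k\}$, let $T\ge0$ be the first time at which two of its lines are neighbors, and put $\varepsilon(A)=\Prob(T<\infty)$. Before $T$ the lines use different Poisson processes. We may thus couple them to agree up to time $T$ with independent simple random walks $X^1,\dots,X^k$ of jump rate $1+\vv$. Let $m(x,y)$ be the probability that two such walks from $x$ and $y$ meet. Then
\begin{equation}\label{eq:stir}
\frac{2\,\varepsilon(A)}{Dk(1+\vv)}\le g(A)\le\varepsilon(A)\le D\sum_{i<j}m(x_i,x_j).
\end{equation}
Indeed, at time $T$ a coalescence has rate at least $2/D$, out of a total jump rate of at most $k(1+\vv)$. No coalescence can occur before $T$. Finally, two independent walks at neighboring sites meet at their next jump with probability $1/D$.

\subsection{Characterization of the stationary measures}

\begin{proof}[Proof of Theorem~\ref{thm:stir}]
1. Independent walks must be neighbors before they meet, so $\varepsilon(A)=1$ whenever $|A|=2$. By \eqref{eq:stir}, Proposition~\ref{prop:crit}(A) applies.

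2. The expectation of $m(X^i_t,X^j_t)$ is the probability that $X^i$ and $X^j$ meet at or after time $t$, which tends to~0. So there are $k$-tuples for which the sum in \eqref{eq:stir} is arbitrarily small. Their entries are distinct because $m(x,x)=1$, and hence $\inf_{|A|=k}g(A)=0$.

Let $q_t$ be the transition function of a single walk $X$. Start it from a fixed vertex $o$, and let $y\in V$. For $t>1$,
\[
\frac{\Prob(X_1=y\mid X_s,\ s\ge t)}{\Prob(X_1=y)}=\frac{q_{t-1}(y,X_t)}{q_t(o,X_t)}.
\]
By backward martingale convergence and tail triviality, this tends to~1 in $L^1$, which means that $\|q_{t-1}(y,\cdot)-q_t(o,\cdot)\|\to0$. Hence $\|q_t(x,\cdot)-q_t(y,\cdot)\|\to0$ for all $x,y$. The same then holds for $k$ independent walks, and the coupling gives
\[
\lim_{n\to\infty}\|P^n(A,\cdot)-P^n(B,\cdot)\|\le\varepsilon(A)+\varepsilon(B)\qquad\text{for }|A|=|B|=k.
\]
By the first inequality in \eqref{eq:stir}, this implies \eqref{eq:forget}, so Proposition~\ref{prop:crit}(B) applies.
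\end{proof}

\section{The voter model on dynamical percolation}\label{sec:dyn}

Here $\omega$ consists of the following marked Poisson processes. Each edge is \emph{refreshed} at rate $\vv$, with Bernoulli($p$) marks, and its state is the mark of its latest refresh. Each site $w$ \emph{rings} at rate~1, with marks uniform in $B(w,R)\setminus\{w\}$ that name the site it tries to copy.

From now on we run time backwards, so that ``time $t$'' means the real time $-t$. The state of an edge is then the mark of its \emph{next} refresh. We call the ancestral lines \emph{walkers}. When the site $w$ occupied by a walker rings with mark $y$, the walker \emph{inspects} all edges with both endpoints in $B(w,R)$, and jumps to $y$ if the open ones connect $w$ to $y$. Let $b$ be the number of edges inspected at a ring.

Since $p>0$, a walker from $x$ can follow a nearest-neighbor path to $y$ while the walker from $y$ stays put. So $g(\{x,y\})>0$ for $x\ne y$, and by translation invariance
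\begin{equation}\label{eq:delta}
\delta(L):=\min\big\{g(\{x,y\}):0<|x-y|_2\le L\big\}>0\qquad\text{for all }L\ge1.
\end{equation}

\subsection{Regeneration times}

Start $k$ walkers from $\bx=(x_1,\dots,x_k)$. An inspected edge is \emph{pending} until its next refresh. A time is \emph{clean} if no edge is pending. Let $0=\tau_0<\tau_1<\cdots$ be the clean integer times; they depend on $\bx$ only through the set of its entries. Let $\rho$ be $R$ times the largest number of rings seen by any one walker up to time $\tau_1$. Up to that time, walker $i$ visits sites and inspects edges only in $B(x_i,\rho)$.

Besides this \emph{true system} we use the \emph{free system}, in which each of the $k$ walkers has its own independent copy of $\omega$. Edges of different copies count as different edges, and $\tau_1$ and $\rho$ are defined as above.

\begin{lemma}\label{lem:tail}
In both systems, $\tau_1$ is almost surely finite and $\Prob(\rho\ge r)\le Ce^{-cr}$ for all $r\ge0$.
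\end{lemma}

\begin{proof}
For each edge, list the marks of its first, second, \dots\ refresh. Let $\G_t$ be generated by these entire lists, together with the refresh times and the marked rings up to time $t$. The walkers are adapted to $(\G_t)$, and later rings and refresh times are independent of $\G_t$. In particular, each walker sees rings according to a Poisson process of rate~1.

Let $K_n$ be the number of edges pending at time $n$. In one unit of time, a pending edge escapes refreshing with probability $e^{-\vv}$, and each ring adds at most $b$ edges. If no walker sees a ring and all pending edges are refreshed, none is left. Hence
\[
\E[K_{n+1}\mid\G_n]\le e^{-\vv}K_n+kb,\qquad
\Prob(K_{n+1}=0\mid\G_n)\ge e^{-k}(1-e^{-\vv})^{K_n}.
\]
Fix $\lambda\in(e^{-\vv},1)$. Choose $K^*$ with $e^{-\vv}K+kb\le\lambda K$ for all $K\ge K^*$, and then $M$ with $Me^{-k}(1-e^{-\vv})^{K^*}\ge kb$. Put $H_n=K_n+M\mathbf 1\{K_n>0\}$. Treating $K_n\ge K^*$ and $K_n<K^*$ separately, we obtain
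\[
\E[H_{n+1}\mid\G_n]\le\lambda K_n+M\le\theta H_n\quad\text{on }\{K_n\ge1\},\qquad\theta:=\frac{\lambda+M}{1+M}<1.
\]
Therefore $\Prob(\tau_1>n)\le\E[H_n;\tau_1>n]\le\theta^{n-1}(kb+M)$ for $n\ge1$. To conclude, take $n=\lfloor r/(2R)\rfloor$ in the bound
\[
\Prob(\rho\ge r)\le\Prob(\tau_1>n)+k\,\Prob(\mathrm{Poisson}(n)\ge r/R).\qedhere
\]
\end{proof}

\subsection{Duality at regeneration times}

Let $P(\bx,\cdot)$ be the law of the positions of the true walkers at time $\tau_1$. We also write $P$ for the kernel on finite sets obtained by forgetting the labels.

\begin{lemma}\label{lem:skeleton}
The positions of the true walkers at the times $\tau_0,\tau_1,\dots$ form a Markov chain with kernel $P$, and $P$ is a skeleton.
\end{lemma}

\begin{proof}
Let $\F_n$ be generated by the marked rings and marked refreshes at times in $(0,n]$. Try to follow the walkers up to time $n$, ring by ring, using only this information. If an inspected edge has no further refresh by time $n$, then $n$ is not clean. If this never happens, then every state we need is the mark of a refresh in $(0,n]$, the paths up to time $n$ are determined, and $n$ is clean.

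It follows that each $\tau_j$ is an $(\F_n)$-stopping time, and that the paths up to $\tau_j$ are $\F_{\tau_j}$-measurable. After a clean time $n$, the walkers and the pending edges are determined by the current positions and by the part of $\omega$ beyond $n$, which is independent of $\F_n$. This proves the Markov property and (S1).

For (S2), take the stationary version of $\mu$ and fix $A$ and $F$. Let $\sigma$ be the first $\tau_j$, $j\ge1$, by which every edge of $F$ has been refreshed. For all $n$ and $B$, the event
\[
\{\sigma=n,\ A_n=B,\ \zeta_0\equiv1\text{ on }F\}
\]
belongs to $\F_n$, and so is independent of $\eta_{-n}$. Applying \eqref{eq:dual} at time $n$ and summing over $n$ and $B$, we get
\[
\mu(\eta\equiv1\text{ on }A,\ \zeta\equiv1\text{ on }F)=\E\big[\hmu(A_\sigma);\ \zeta_0\equiv1\text{ on }F\big].
\]
Thus $\hmu$ determines $\mu$. For $F=\varnothing$ we have $\sigma=\tau_1$, and the identity reads $\hmu=P\hmu$.
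\end{proof}

\subsection{Comparison with a random walk}

Let $\xi=(\xi_1,\dots,\xi_k)$ be the vector of displacements of the free walkers at their time $\tau_1$. Its law does not depend on $\bx$. So $Q(\bx,\cdot):=\Prob(\bx+\xi\in\cdot)$ is the kernel of an ordinary random walk on $\Z^{dk}$.

The vector $\xi$ equals $0$, and equals each unit vector of $\Z^{dk}$, with positive probability. For this it suffices that before time~1 there is no ring, or a single ring with the desired successful jump followed by refreshes of all inspected edges. The law of $\xi$ is invariant under permutations of the walkers and under the symmetries of $\Z^d$ that fix the origin. Hence the differences $\xi_i-\xi_j$, $i\ne j$, have a common symmetric law, with covariance matrix $s^2I$ for some $s>0$. By Lemma~\ref{lem:tail}, this law has exponential tails.

\begin{lemma}\label{lem:compare}
There is a function $\varphi(z)=Ce^{-c|z|_1}$ such that, for all $\bx\in(\Z^d)^k$,
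\[
\|P(\bx,\cdot)-Q(\bx,\cdot)\|\le\sum_{i<j}\varphi(x_i-x_j).
\]
\end{lemma}

\begin{proof}
For $k=1$ we have $P=Q$. Otherwise let $r=\min_{i<j}|x_i-x_j|_1$. Taking $C\ge1$, we may assume $r>0$. The balls $\{y:|y-x_i|_1<r/2\}$ are disjoint. Assemble $\omega$ by using the $i$-th copy of the free system for the sites and edges inside the $i$-th ball, and a further independent copy elsewhere.

If the free system has $\rho<r/2$, then up to its time $\tau_1$ the two systems have the same paths and the same pending edges. They therefore have the same $\tau_1$ and the same positions at that time. Lemma~\ref{lem:tail} bounds the probability that $\rho\ge r/2$.
\end{proof}

\subsection{Characterization of the stationary measures}

\subsubsection{Dimensions 1 and 2}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}, part 1]
Take $k=2$, and let $S_n$ be the difference of the positions of the true walkers at time $\tau_n$. By translation invariance, $(S_n)$ is a Markov chain. Let $W$ be its increment from $z$, and let $W'=\xi_1-\xi_2$. By Lemmas~\ref{lem:tail} and~\ref{lem:compare}, both have exponential tails, uniformly in $z$, and they can be coupled so that $\Prob(W\ne W')\le\varphi(z)$.

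The function $f(z)=\sqrt{\log\max(|z|_2,3)}$ is Lipschitz, so by the Cauchy--Schwarz inequality
\[
\big|\E f(z+W)-\E f(z+W')\big|\le C\varphi(z)^{1/2}.
\]
Let $r=|z|_2$ be large. On the ball of radius $r/2$ about $z$, the third derivatives of $f$ are $O(r^{-3})$, and $z+W'$ lies outside this ball with exponentially small probability. Taylor's formula thus gives
\[
\E f(z+W)-f(z)=\frac{s^2}{2}\Delta f(z)+O(r^{-3}).
\]
For $d\le2$,
\[
\Delta f(z)\le\Big(\partial_r^2+\frac1r\partial_r\Big)\sqrt{\log r}=-\frac{1}{4r^2(\log r)^{3/2}}.
\]
So there is $r_0\ge1$ such that $f(S_{n\wedge T})$ is a positive supermartingale, where $T=\inf\{n:|S_n|_2\le r_0\}$.

If $T>n$ and $L>3$, then either $|S_{n\wedge T}|_2>L$ or $0<|S_n|_2\le L$. By Markov's inequality and \eqref{eq:delta},
\[
\Prob(T>n)\le\frac{f(S_0)}{\sqrt{\log L}}+\frac{\E[g(Z_n)]}{\delta(L)}.
\]
Let $n\to\infty$, using \eqref{eq:gzero}, and then let $L\to\infty$. We find that $T<\infty$ almost surely. By the Markov property at $T$, every pair $A$ satisfies $g(A)\ge\delta(r_0)$, and Proposition~\ref{prop:crit}(A) applies.
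\end{proof}

\subsubsection{Dimensions 3 and higher}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}, part 2]
Fix $k$. We first note that
\begin{equation}\label{eq:Qforget}
\|Q^n(\bx,\cdot)-Q^n(\by,\cdot)\|\xrightarrow{n\to\infty}0\qquad\text{for all }\bx,\by.
\end{equation}
It is enough to consider $\by=\bx+u$ with $u$ a unit vector. We may generate each step of $Q$ so that, with a fixed positive probability, it is a fair choice between $0$ and $u$. The number $J$ of such steps among the first $n$ tends to infinity. Given $J$ and the other steps, the position is a translate of $\mathrm{Bin}(J,1/2)\,u$, whose law is within $O(J^{-1/2})$ of its shift by $u$. This proves \eqref{eq:Qforget}, and settles the case $k=1$, where $P=Q$ and $g=0$.

Let $k\ge2$. Under $Q$, the difference of any two coordinates is a symmetric random walk on $\Z^d$ with steps distributed as $\xi_1-\xi_2$. The characteristic function $\chi$ of a step satisfies $1-\chi(\vartheta)\ge c|\vartheta|_2^2$ on $[-\pi,\pi]^d$, so $1/(1-\chi)$ is integrable. Its Fourier coefficients form the Green function $\Gamma$ of this walk, which is therefore bounded and tends to~0 at infinity. Since $\varphi$ is summable,
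\[
\psi(z):=\sum_w\Gamma(w-z)\varphi(w)\longrightarrow0\qquad\text{as }|z|_1\to\infty.
\]
Apply Lemma~\ref{lem:compare} to each term of the telescoping sum
\[
P^n-Q^n=\sum_{l=0}^{n-1}Q^l(P-Q)P^{n-1-l}.
\]
As the last factor cannot increase total variation distance, we obtain, for every $n$,
\begin{equation}\label{eq:duhamel}
\|P^n(\bx,\cdot)-Q^n(\bx,\cdot)\|\le\sum_{i<j}\psi(x_i-x_j).
\end{equation}
For a set $A=\{x_1,\dots,x_k\}$ of size $k$, denote the right-hand side by $\varepsilon(A)$.

The probability that two coordinates coincide tends to $g(A)$ under $P^n(\bx,\cdot)$. Under $Q^n(\bx,\cdot)$ it tends to~0, because $\Gamma$ is finite. So \eqref{eq:duhamel} gives
\begin{equation}\label{eq:geps}
g(A)\le\varepsilon(A),
\end{equation}
and by spreading out the points of $A$ we get $\inf_{|A|=k}g(A)=0$.

Conversely, if $g(A)\to0$, then all distances between points of $A$ tend to infinity by \eqref{eq:delta}, and so $\varepsilon(A)\to0$. By \eqref{eq:Qforget} and \eqref{eq:duhamel},
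\[
\lim_{n\to\infty}\|P^n(A,\cdot)-P^n(B,\cdot)\|\le\varepsilon(A)+\varepsilon(B)\qquad\text{for }|A|=|B|=k.
\]
This proves \eqref{eq:forget}, and Proposition~\ref{prop:crit}(B) applies.
\end{proof}

\section{Ergodicity of the stationary measures}\label{sec:erg}

\begin{proof}[Proof of Proposition~\ref{prop:erg}]
Each $\mu_\alpha$ is translation invariant by \eqref{eq:mualpha}. For $d\le2$, both models fall under Proposition~\ref{prop:crit}(A), so $\mu_\alpha=\alpha\mu_1+(1-\alpha)\mu_0$. The product measures $\mu_0$ and $\mu_1$ are ergodic, and their nontrivial mixtures are not.

Let $d\ge3$. Then $g(\{0,z\})\to0$ as $|z|_1\to\infty$. For dynamical percolation this follows from \eqref{eq:geps}. For stirring it follows from \eqref{eq:stir}, since the probability that simple random walk on $\Z^d$ hits a distant point tends to~0.

Write $U(A,F)=\alpha^{N(A)}\mathbf 1\{\zeta_0\equiv1\text{ on }F\}$, a translation-equivariant function of $\omega$. Unless a line from $A$ meets a line from $A'+z$, we have
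\[
U\big(A\cup(A'+z),\,F\cup(F'+z)\big)=U(A,F)\,U(A'+z,F'+z).
\]
For large $z$, the exceptional event has probability at most $\sum_{x\in A,\,y\in A'}g(\{x,y+z\})$, which tends to~0. Moreover, $\omega$ can be viewed as an i.i.d.\ family indexed by $\Z^d$, so it is mixing under translations. Hence the expectation of the right-hand side tends to $\E[U(A,F)]\,\E[U(A',F')]$.

By \eqref{eq:mualpha}, this is the mixing property of $\mu_\alpha$ for the events $\{\eta\equiv1\text{ on }A,\ \zeta\equiv1\text{ on }F\}$. Their indicators span the local functions, so $\mu_\alpha$ is mixing.
\end{proof}

\end{document}
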